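\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Rotating Wave Solutions to Excitable Lattice Dynamical Systems: Stable Spirals and Knotted Scroll Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiral waves are the characteristic pattern of excitable media, yet existence proofs on lattices have dealt with oscillating cells, scalar phase models or cellular automata. We consider the spatially discrete Barkley model, a standard two-variable excitable medium with diffusive coupling. For an open set of parameters near the anti-continuum limit we prove that it has a one-armed spiral wave on $\Z^2$ and on every square lattice of even side, and we determine its period and shape. On finite lattices the spiral is asymptotically stable, with a Floquet gap that does not depend on the size of the lattice. On $\Z^2$ it is linearly stable in a weak exponential weight. In three dimensions we prove that, for one and the same choice of parameters, every knot and link type is the filament of a scroll wave with the same stability properties. Both results rest on an existence theorem for arbitrary graphs of bounded degree, in which the period is given by a convex minimization over the topological class of the wave.
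\end{abstract}

\section{Introduction}

A sheet of heart muscle or a layer of chemical reagent which would remain at rest if left alone can nevertheless carry a spiral wave that turns indefinitely \cite{Winfree}. Such media are called excitable. Each element answers a large enough stimulus with a single pulse, is refractory for a time, and returns to rest. No element has a rhythm of its own, so the rhythm of a spiral is produced by the wave re-entering tissue that it has already visited. In three dimensions the centre of the spiral becomes a curve, the filament of a scroll wave, and this curve may be knotted \cite{WS}.

Excitable tissue is made of cells, which suggests modelling it by a lattice dynamical system (LDS). Bramburger \cite{BramI} proposed the study of rotating waves in LDSs as a way to learn which of their properties depend on Euclidean symmetry. He constructed a rotating wave of a Ginzburg--Landau system on $\Z^2$ in the anti-continuum limit, building on the finite-lattice theorem of Paullet and Ermentrout \cite{PE}. Continuation to small positive coupling and stability are the subjects of \cite{BramII,BramIII}. In these three papers of Bramburger each uncoupled cell is an oscillator, and the problem is to arrange the phases. Here we treat excitable cells, for which there is no limit cycle to perturb.

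\subsection{Waves in Excitable LDSs}

In one dimension much is known. Keener \cite{Keener87} proved that weak coupling can block propagation, Zinner \cite{Zinner} constructed fronts for the discrete Nagumo equation, and Hupkes and Sandstede \cite{HS} constructed pulses for the discrete FitzHugh--Nagumo system. In two dimensions, spirals are well understood for the cellular automaton of Greenberg and Hastings \cite{GH,GGH,DG}, which imitates an excitable medium without being derived from a differential equation. The closest result for differential equations that we know is in \cite{PE}, where rotating waves of a one-variable model of excitability on a finite lattice are obtained by singular perturbation from the phase model.

For partial differential equations, spirals have been constructed in Ginzburg--Landau equations and near Hopf bifurcations \cite{Scheel,ABS}, and there is a general theory which takes their existence as a hypothesis \cite{SS}. For the standard two-variable excitable models one relies mainly on formal asymptotics \cite{Keener86} and on computation \cite{Barkley,Barkley2}. The evidence for stable knotted filaments is numerical \cite{SW}. To our knowledge the theorems below give the first spiral waves, and the first stable knotted scroll waves, to be proved to exist in a lattice of such cells.

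\subsection{The Model}

Let $\Lambda$ be a connected graph in which each cell $x$ has at most $d$ neighbours $y\sim x$. The Barkley model \cite{Barkley} on $\Lambda$ is
\begin{equation}\label{Barkley}
\begin{split}
\dot u_x&=\alpha\sum_{y\sim x}(u_y-u_x)+\frac1\e u_x(1-u_x)\Big(u_x-\frac{v_x+b}{a}\Big),\\
\dot v_x&=u_x-v_x .
\end{split}
\end{equation}
The set where all $u_x,v_x$ lie in $[0,1]$ is forward invariant. For $0<a<1$ and $b>0$ the cells are excitable. Indeed, when $\alpha=0$ the rest state $(0,0)$ is linearly stable, and it attracts all of $[0,1)\times[0,1]$, because $\e\log\frac{u}{1-u}-v$ decreases at a rate of at least $b/a$.

We fix $0<\tau_1<\tau_2<1$, write $L=\log(1/\e)$, and work throughout in the following open set of parameters.

\begin{hyp}\label{Hyp1}
The number $\e>0$ is small, and
\[
2\e<1-a<3\e,\qquad 0<b<\e^2,\qquad \alpha=\frac{\e}{2\tau L}\quad\text{with}\quad\tau_1<\tau<\tau_2 .
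\]
\end{hyp}

The reason for this choice is that the kinetics have a line of equilibria $u=v$ at $(a,b)=(1,0)$. Near this point a resting cell drifts slowly along the line and accumulates its input. We will show that it fires once the times for which its neighbours have been excited add up to $\tau L$. It then stays excited for a time close to $L$, and is refractory for a further time close to $L$. Since the delay in transmission is comparable to the length of the pulse, a loop of four cells is long enough to sustain re-entry.

All estimates $O(\cdot)$ and $o(\cdot)$ refer to $\e\to0$. They, and the constants $C,c>0$, are uniform in $a$, $b$, $\tau$, the cell and the graph. We write $s^+=\max\{s,0\}$.

\subsection{Outline of the Paper}

Section~\ref{sec:Results} defines the waves we seek and states the results. Section~\ref{sec:Cell} follows one driven cell, and its linearization, through a complete cycle. Section~\ref{sec:Finite} assembles these cycles into periodic solutions on finite graphs, and Section~\ref{sec:Infinite} passes to infinite ones and finds the shape of the spiral. Stability is proved in Section~\ref{sec:Stability} and the knots are constructed in Section~\ref{sec:Knots}. Section~\ref{sec:Discussion} records what remains open.

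\section{Rotating Waves in Excitable Lattice Systems}\label{sec:Results}

\begin{defn}
A {\bf wave} is a $T$-periodic solution of \eqref{Barkley} in which each $u_x$ crosses $1/2$ upwards exactly once per period, at the {\bf firing times} $t_x+T\Z$, and no two neighbours fire exactly half a period apart. Its {\bf lags} are the numbers $\ell_{xy}\in(-\frac12,\frac12)$, $x\sim y$, with $\ell_{xy}\equiv(t_x-t_y)/T \pmod 1$.
\end{defn}

More generally, a \emph{lag function} is a real function $\ell_{xy}=-\ell_{yx}$ on the edges whose circulation $\sum_i\ell_{x_{i+1}x_i}$ around each closed path is an integer. Two lag functions have the same circulations exactly when they differ by a gradient $(\nabla g)_{xy}=g_x-g_y$, and we then put them in the same \emph{class} $[\ell]$. Circulations play the role of the winding numbers of \cite{GGH}. In $\Z^2$, a unit square with nonzero circulation is the core of a spiral. In $\Z^3$, the edges of the dual lattice $(\Z+\frac12)^3$ that pierce such squares form the \emph{filament}.

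Let $|x|$ denote the graph distance from $x$ to a fixed cell, and let $(p_x,q_x)$ be the variables of the linearization of \eqref{Barkley} about a wave.

\begin{defn}
A wave is {\bf $(\nu,\lambda)$-stable} if there is a constant $K_\e$ with the following property. For each solution of the linearization with bounded initial data there is $c_*\in\R$ such that, for all $x$ and all $t\ge0$,
\begin{equation}\label{Stable}
\big|(p_x,q_x)(t)-c_*(\dot u_x,\dot v_x)(t)\big|\le K_\e\, e^{\nu|x|-\lambda t/T}\sup_y|(p_y,q_y)(0)| .
\end{equation}
\end{defn}

On a finite graph, \eqref{Stable} says that the Floquet multiplier $1$ is simple and that all others have modulus at most $e^{-\lambda}$. The wave is then orbitally asymptotically stable for the nonlinear system, with asymptotic phase. On an infinite graph, \eqref{Stable} says that perturbations relax to a time shift in a region which expands at a linear rate. Exponential weights are the usual setting for waves that transport perturbations away from their core \cite{SS}. No symmetry is imposed on the perturbations.

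\begin{thm}[Spiral waves]\label{thm:Spiral}
Let $\tau_1>2/3$. For each sufficiently small $\nu>0$ there are $\lambda,\e_0,C_\nu>0$ such that the following holds for $\e<\e_0$. On $\Z^2$, and on $\Lambda_N=\{1-N,\dots,N\}^2$ for every $N\ge1$, system \eqref{Barkley} has a $(\nu,\lambda)$-stable wave of period $T=4\tau L+O(L^{1/3})$ with these properties.
\begin{itemize}
\item[(i)] It is a rotating wave in the sense of \cite{BramI}: $(u,v)_{j,1-i}(t)=(u,v)_{i,j}(t+T/4)$.
\item[(ii)] Its circulation is $1$ around the square with centre $x_c=(\frac12,\frac12)$, and $0$ around every other unit square.
\item[(iii)] It is a spiral with nearly square turns, four cells apart:
\[
\frac{t_x}{T}\equiv\frac{\arg(x-x_c)}{2\pi}+\psi_x \pmod 1,\qquad
\Big|\psi_x-\frac14|x-x_c|_\infty\Big|\le\nu|x-x_c|_\infty+C_\nu .
\]
\end{itemize}
\end{thm}

\begin{thm}[Knotted scroll waves]\label{thm:Knot}
Let $\tau_1>8/9$. For each sufficiently small $\nu>0$ there are $\lambda,\e_0>0$ such that the following holds for $\e<\e_0$. For every tame knot or link type, system \eqref{Barkley} on $\Z^3$ has a $(\nu,\lambda)$-stable wave of period $\frac{13}{4}\tau L+O(L^{1/3})$ whose filament has exactly that type. The same is true on every sufficiently large cube in $\Z^3$.
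\end{thm}

Note that $\e_0$ does not depend on the link. Existence in both theorems comes from a general criterion. Put
\begin{equation}\label{Kappa}
\Phi_x(\ell)=\sum_{y\sim x}\ell_{xy}^+,\qquad \kappa[\ell]=\inf_g\,\sup_x\,\Phi_x(\ell+\nabla g).
\end{equation}

\begin{thm}\label{thm:General}
Fix $d$ and $0<\kappa_1<\kappa_2<\tau_1/(2+\tau_1)$. There is $\e_0>0$ such that the following holds for $\e<\e_0$. On every connected graph of degree at most $d$, every class with $\kappa=\kappa[\ell]\in[\kappa_1,\kappa_2]$ contains the lags $\ell$ of a wave, and
\begin{equation}\label{Eikonal}
T=\frac{\tau L}{\kappa}+O(L^{1/3}),\qquad \Phi_x(\ell)=\kappa+O(L^{-2/3})\quad\text{for all }x .
\end{equation}
\end{thm}

Thus every class with $0<\kappa<1/3$ is realized for suitable parameters. Formula \eqref{Kappa} is a discrete version of the inf-sup formula for the critical value of a convex Hamilton--Jacobi equation \cite{CIPP}. We will use the convexity of $\Phi_x$ and the evident comparison principle
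\begin{equation}\label{Compare}
\Phi_x(\ell+\nabla g)\le\Phi_x(\ell)\quad\text{if $g$ has a local minimum at $x$},
\end{equation}
with the reverse inequality at a local maximum.

\section{A Single Cell Near the Anti-Continuum Limit}\label{sec:Cell}

Fix $0<\eta\le\min\{\tau_1/(2d),(1-\tau_2)/4\}$ and let $(2+\tau+3\eta)L\le T\le L/\eta$. A \emph{pulse} is a measurable $T$-periodic function $w$ with values in $[0,1]$ such that
\begin{equation}\label{Pulse}
\int_0^{(1-\eta)L}(1-w)\,dt+\int_{(1+\eta)L}^{T}w\,dt\le\sqrt\e .
\end{equation}
We consider a cell with $n$ neighbours that emit pulses at times $s_j$,
\begin{equation}\label{Cell}
\dot u=\alpha(S-nu)+\frac1\e u(1-u)\Big(u-\frac{v+b}{a}\Big),\quad \dot v=u-v,\quad S(t)=\sum_{j=1}^n w_j(t-s_j),
\end{equation}
on the interval $J=[t_0,t_0+T]$, where $t_0=-(\tau+\eta)L$.

\begin{hyp}\label{Hyp2}
We have $1\le n\le d$, the $w_j$ are pulses,
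\[
s_1\le\dots\le s_n\le(\tau+\eta)L,\qquad \sum_j(-s_j)^+=\tau L,
\]
and $(u,v)(t_0)$ lies in $\mathcal B=[0,\e^{1+\eta}]^2$.
\end{hyp}

The origin of time is thus the moment at which we expect the cell to fire. Note that $-\tau L\le s_1\le-2\eta L$. The estimates of this section are uniform over all data satisfying Hypothesis~\ref{Hyp2}.

\begin{proposition}\label{prop:Cycle}
The set of $t\in J$ with $\sqrt\e\le u\le1-\sqrt\e$ consists of two intervals $I^\up$ and $I^\dn$ of length $o(1)$, on which $u$ strictly increases and strictly decreases, respectively. The times $t^\up\in I^\up$ and $t^\dn\in I^\dn$ at which $u=1/2$ satisfy
\[
t^\up=O(L^{1/3}),\qquad t^\dn=t^\up+L+O(\log L),\qquad \|u-\mathbf 1_{[t^\up,t^\dn]}\|_{L^1(J)}=O(\e L).
\]
Moreover $(u,v)(t_0+T)\in\mathcal B$.
\end{proposition}

By a \emph{variation} we mean a solution $(p,q)$ of the linearization of \eqref{Cell} with $S$ held fixed. The \emph{impulse response at $s$} is the variation with $(p,q)(s)=(\alpha,0)$, extended by zero to $t<s$. A \emph{free response} is a variation with $|p(t_0)|+|q(t_0)|\le\alpha$.

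\begin{proposition}\label{prop:Linear}
There are nonnegative functions $Z^\up,Z^\dn$ on $J$, uniformly bounded and uniformly Lipschitz, with the following properties.
\begin{itemize}
\item[(a)] Every free or impulse response has $\|p\|_{L^1(J)}\le C$ and $\|p\|_{L^1(J\setminus(I^\up\cup I^\dn))}=o(1)$.
\item[(b)] At $t_0+T$ every such response has $|p|+|q|\le C\alpha$. This improves to $o(\alpha)$ for free responses and for impulses at $s\le(2-\eta)L$.
\item[(c)] The impulse response at $s$ satisfies
\[
\|p-Z^\up(s)\dot u\|_{L^1(I^\up)}=o(1),\qquad \|p\|_{L^1(I^\dn)}\le Z^\dn(s)+CZ^\up(s)+o(1).
\]
\item[(d)] We have $\sum_jZ^\up(s_j)=1$ and $Z^\up\le(1+o(1))Z_*$, where $Z_*=Z^\up(s_1)$. Also $Z^\up(s)=(1+o(1))Z_*$ for $s\le-\sqrt L$, and $Z^\up(s)=0$ for $s\ge\sqrt L$.
\item[(e)] We have $Z^\dn(s)=o(1)$ for $|s-L|\ge\eta L$. If $\|w_j-\mathbf 1_{[0,D_j]}\|_{L^1(0,T)}=o(1)$ with $D_j=L+o(L)$ for each $j$, then $\sum_jZ^\dn(s_j+D_j)\le1-1/d+o(1)$.
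\end{itemize}
\end{proposition}

Parts (c) and (d) say that a shift in the firing times of the neighbours shifts the firing time of the cell by a weighted average. We prove the two propositions together, by way of four lemmas that treat successive stages of the cycle.

Put $\delta=\alpha/\e=1/(2\tau L)$, $\gamma=(1-a)/(a\e)$ and
\[
(U,V,P,Q)=\e^{-1}(u,v,p,q),\qquad W=U-V,\qquad m=U(1-u).
\]
Then \eqref{Cell} and its linearization become
\begin{align}
\dot U&=\delta(S-nu)+m(W+\beta-\gamma v),& \dot V&=W,\label{Scaled}\\
\dot P&=AP-(m/a)Q,& \dot Q&=P-Q,\label{ScaledLin}
\end{align}
where $A=-\alpha n+(1-2u)(W+\beta-\gamma v)+m$ and $\beta=-b/(a\e)\in[-2\e,0]$. We call these variables the \emph{rest chart}. In the \emph{excited chart} we first replace $(u,v,S)$ by $(1-u,1-v,n-S)$. This gives the same equations with $\beta=\gamma+b/(a\e)\in[2,\frac72]$. In either chart an impulse is, up to sign, the initial value $(P,Q)=(\delta,0)$.

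\subsection{Charging}

Let $k(t)=\#\{j:s_j\le t\}$. Until the cell fires, \eqref{Scaled} is close to
\begin{equation}\label{Ideal}
\dot U=\delta k+UW,\qquad \dot V=W=U-V,\qquad U(t_0)=V(t_0)=0 .
\end{equation}
This is a slow passage through a fold at $U=V=1$, and the exponent $1/3$ below is the familiar one (see \cite{KS}). Since $k$ may jump during the passage, we argue directly. Let $(P_s,Q_s)$ solve the linearization of \eqref{Ideal} with value $(1,0)$ at time $s$.

\begin{lemma}\label{lem:Charge}
The solution of \eqref{Ideal} reaches $U=10$ at a time $t_1=O(L^{1/3})$, and $V(t_1)\le\sqrt{19}$. The forward propagator of its linearization on $[t_0,t_1]$ is $O(L)$, and $P_s-UQ_s=O(1)$ at $t_1$. The function
\[
Z^\up(s)=\delta Q_s(t_1)/W(t_1)\quad(s\le t_1),\qquad Z^\up(s)=0\quad(s\ge t_1),
\]
is nonnegative and uniformly Lipschitz, and it satisfies Proposition~\ref{prop:Linear}(d).
\end{lemma}

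\begin{proof}
\emph{Monotonicity.} The solution vanishes until $s_1$. Afterwards $W>0$, since $\dot W=\delta k+(U-1)W$. With $D=P-Q=\dot Q$, the linearization is the cooperative system
\[
\dot P=WP+UD,\qquad \dot D=WP+(U-1)D .
\]
Hence $P_s$, $Q_s$ and $\dot Q_s$ are nonnegative, and the propagator from $s$ to $t$ is at most $CP_s(t)$. The pair $(\dot U,\dot V)$ solves the linearization and jumps by $(\delta,0)$ at each $s_j$, so that
\begin{equation}\label{Sum}
(\dot U,W)=\delta\sum_{s_j<t}(P_{s_j},Q_{s_j}).
\end{equation}
In particular $W$ is nondecreasing and $\sum_jZ^\up(s_j)=1$.

\emph{Timing.} Let $t_F$ be the time at which $V=1$. While $U\le1-\delta^{1/3}$, the inequality $\dot W\ge0$ gives $W\le d\delta^{2/3}$. From then until $t_F$, the variable $V$ increases by at most $2\delta^{1/3}$ and $d(W^2)/dV=2\dot W\le2d\delta+2W^2$. Therefore $W\le C\delta^{2/3}$ up to $t_F$. The quantity
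\[
H=U-\tfrac12V^2-\tfrac12=W-\tfrac12(V-1)^2
\]
starts from $-\frac12$ and satisfies $\dot H=\delta k+W^2$. As $H(t_F)=W(t_F)$ and $\int_{t_0}^{t_F}W^2\le W(t_F)$, we get $\delta\int_{t_0}^{t_F}k=\frac12+O(\delta^{2/3})$. Hypothesis~\ref{Hyp2} says that $\delta\int_{t_0}^0k=\frac12$, and $k\ge1$ after $s_1$. So $t_F=O(\delta^{-1/3})$.

For $t\ge t_F+\delta^{-1/3}$ we have $H\ge\delta^{2/3}$, that is, $\dot V\ge\delta^{2/3}+\frac12(V-1)^2$. Thus $U\ge V$ reaches $10$ within a further time $C\delta^{-1/3}$, and $H(t_1)\ge0$ gives $V(t_1)^2\le19$. For $s_1\le t\le t_F$ we have $\frac12(1-V)^2\ge-H\ge\delta(t_F-t)-C\delta^{2/3}$, and so
\begin{equation}\label{Gap}
1-V\ge\delta^{1/3}\qquad\text{for }t\le-C\delta^{-1/3}.
\end{equation}

\emph{Response.} In terms of $h=P-VQ$ the linearization reads
\begin{equation}\label{hQ}
\dot h=2W\dot Q,\qquad \dot Q=h+(V-1)Q .
\end{equation}
By monotonicity $1\le h_s\le1+2WQ_s$. Put $E(t,s)=\int_s^t\exp\big(\int_r^t(V-1)\big)\,dr$. Since $\int_{t_0}^{t_F}W=1$, we have $E\le Q_s\le e^2E$ for $t\le t_F$. For these $t$, \eqref{Sum} gives $E(t,s_1)\le W/\delta\le C\delta^{-1/3}$, and $E(t,s)\le 1+E(t,s_1)^+$ because $V=0$ before $s_1$. Hence $WQ_s=O(\delta^{1/3})$, and
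\[
h_s=1+O(\delta^{1/3}),\qquad Q_s=(1+O(\delta^{1/3}))E(t,s)\qquad(s\le t\le t_F).
\]
The function $E(t_F,s)$ decreases in $s$, and $E(t_F,s_1)\ge\frac12$. By \eqref{Gap} it varies by at most $CL\exp(-cL^{1/6})$ over $s\le-\sqrt L$. After $t_F$ we have $V\ge1$, so \eqref{hQ} is cooperative. It follows that for $t_F\le t\le t_1$ and all $s\le t$,
\[
(h_s,Q_s)\le(1+o(1))(h_{s_1},Q_{s_1}),
\]
and that the reverse inequality holds with the factor $1-o(1)$ if $s\le-\sqrt L$. For $s>t_F$ we have used that $(1,0)\le(h_{s_1},Q_{s_1})(s)$. This proves (d).

Combining these bounds with \eqref{Sum} gives $Q_s\le C(1+W/\delta)$ and $P_s\le C/\delta$ up to $t_1$. The propagator is therefore $O(L)$. So is its derivative in $s$, since the coefficients are bounded, and hence $Z^\up$ is uniformly Lipschitz. Finally,
\[
\frac{d}{dt}\big(e^{-V}(P_s-UQ_s)\big)=-\delta ke^{-V}Q_s,\qquad \delta\int_s^{t_1}Q_s\le C(\delta L+V(t_1))\le C .\qedhere
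\]
\end{proof}

\subsection{The Jumps}

We return to \eqref{Scaled}. During a jump we describe a variation by $\zeta=P/m-Q$ and $\rho=Q/W$.

\begin{lemma}\label{lem:Jump}
Suppose that at a time $t_1$ we have $0\le V\le U/2$, and either $9\le U\le11$ in the rest chart or $U=\delta^{1/5}$ in the excited chart. Then $u$ increases strictly until it reaches $1-\sqrt\e$ at a time $t_2$. The duration $t_2-t_1$ is $O(1)$ in the first case and $O(\log L)$ in the second, and
\[
v(t_2)=O(\e L),\qquad \int_{t_1}^{t_2}u=O(\e L).
\]
A variation with $|\zeta|+|\rho|\le\MM$ at some $t'\in[t_1,t_2]$ satisfies $|p|\le C\MM(\dot u+u)$ on $[t',t_2]$ and $|q|+\sqrt\e|p|\le C\MM$ at $t_2$. If $t'=t_1$ and $\MM=O(1)$, then
\[
\|p-\rho_*\dot u\|_{L^1(t_1,t_2)}=o(1).
\]
Here $\rho_*=\zeta(t_1)/\beta$ in the excited chart, and $\rho_*=\rho(t_1)$ in the rest chart, where for this last assertion we also assume $\zeta(t_1)=o(1)$.
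\end{lemma}

\begin{proof}
With $\xi=\log\frac{u}{1-u}$ we have $\dot U=m\dot\xi$ and
\[
\dot\xi=W+F,\qquad F=\beta-\gamma v+\delta(S-nu)/m .
\]
Consider the maximal interval on which $U\ge U(t_1)$, $u\le1-\sqrt\e$, $V\le U/2$ and $V\le L^2$. There $m\ge U(t_1)/2$, so $F=\beta+o(1)$ and $\dot\xi\ge\max\{W/2,3/2\}$. Hence $U$ increases, and $V\le V(t_1)+2(\xi-\xi(t_1))=O(L)$. If $V=U/2$, then $u=o(1)$ and $\dot U=U(1-u)\dot\xi>U=2\dot V$. The interval can therefore end only at $u=1-\sqrt\e$. The bounds on the duration follow from $\dot\xi\ge\max\{U/4,3/2\}$, and $\int u\le2\e\int W=O(\e L)$. In the excited chart $\dot\xi\le C$ while $U\le1$, so that this first part of the jump lasts at least $c\log L$.

The quantity $\zeta$ is the variation of $\xi-V$, and so $\dot\zeta$ is the variation of $F$. Using $\dot W=m(W+F)-W$ we find
\[
\dot\rho=\frac mW(\zeta-F\rho),\qquad \dot\zeta=-\gamma\e W\rho-B(\zeta+W\rho),
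\]
where $B=\alpha\big(Se^{-\xi}+(n-S)e^{\xi}\big)\in[0,\delta n/m]$. We have $1-u\le m/W\le2$. The coefficients in the equation for $\zeta$ have integral $o(1)$, because $1+W\le3\dot\xi$ and
\[
\delta\int\frac{d\xi}{m}=\alpha\int(2+e^\xi+e^{-\xi})\,d\xi=O\big(\alpha\e^{-1/2}+\delta/U(t_1)\big).
\]
In the rest chart the duration is bounded and $F=o(1)$. In the excited chart $F\ge1$, so that $|\rho|\le\max\{|\rho(t')|,\sup|\zeta|\}$. In both cases we conclude that $|\zeta|+|\rho|\le C\MM$ and that $\zeta$ changes by $o(\MM)$. The stated bounds now follow from
\[
p=\rho\dot u+u(1-u)(\zeta-F\rho),\qquad q=(u-v)\rho .
\]
For the last assertion it suffices to know that $\rho=\rho_*+o(1)$ once $U\ge1$. In the rest chart $\dot\rho=o(1)$. In the excited chart $\dot\rho=-(m/W)\big(\beta(\rho-\rho_*)+o(1)\big)$, and a time $c\log L$ has elapsed when $U=1$.
\end{proof}

\subsection{The Refractory Stages}

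After each jump we change chart, so that $u$ is again small and $v$ is close to $1$.

\begin{lemma}\label{lem:Refractory}
In either chart, suppose that $u(t_2)=\sqrt\e$ and $v(t_2)=1-O(\e L)$, and put $t_3=t_2+L-\log L$. On $(t_2,t_3]$ we have $u<\sqrt\e$ and
\begin{equation}\label{Refr}
\dot U\le\delta S-\tfrac34UV,\qquad V=\e^{-1}e^{t_2-t}\big(1+O(\delta/L^2)\big).
\end{equation}
Also $\int_{t_2}^{t_3}u=O(\e)$ and $U(t_3)=O(\delta/L)$. Consider a variation with $|q|+\sqrt\e|p|\le\MM=O(1)$ at $t_2$, or an impulse during this stage, in which case put $\MM=\delta$. Then
\begin{equation}\label{RefrLin}
|Q|\le C\MM V,\qquad \frac{d}{dt}|P|\le-\frac V2\big(|P|-CU\big).
\end{equation}
Moreover $\int_{t_2}^{t_3}|p|=o(1)$, and $|P|\le C\delta$ for $t\ge t_2+1$.
\end{lemma}

\begin{proof}
We have $V\ge V(t_2)e^{t_2-t}\ge L/2$. As long as $U\le V/10$ we have $u\le1/10$, and then the first inequality in \eqref{Refr} holds and $A\le-V/2$. That inequality keeps $U<V/10$ and $u<\sqrt\e$. Since $\dot V\le0$, it also gives $\frac{d}{dt}(UV)\le V(\delta n-\frac12UV)$, and so
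\[
UV\le2\delta n+\e^{-3/2}\mathcal E,\qquad \mathcal E(t)=\exp\Big(-\frac12\int_{t_2}^tV\Big)\le\exp\Big(-\frac c\e\min\{t-t_2,1\}\Big).
\]
This yields $\int U=O(1)$, $U(t_3)=O(\delta/L)$ and $\int U/V=O(\delta/L^2)$. As $\frac{d}{dt}\log(e^tV)=U/V$, we obtain the formula for $V$.

For a variation, \eqref{ScaledLin} gives
\[
\frac{d}{dt}\frac{|Q|}{V}\le\frac{|P|}{V},\qquad \frac{d}{dt}\frac{|P|}{V^2}\le-\frac{|P|}{4V}+\frac{2U}{V}\frac{|Q|}{V}.
\]
So $\mathcal N=|Q|/V+4|P|/V^2$ satisfies $\dot{\mathcal N}\le8(U/V)\mathcal N$, and it remains below $C\MM$. This proves \eqref{RefrLin}. Integrating \eqref{RefrLin} with the bound on $UV$ gives $|P|\le C\delta+C\e^{-3/2}(1+t-t_2)\mathcal E$, which proves the rest.
\end{proof}

\subsection{Leaving the Excited State}

We continue from $t_3$ in the excited chart, using the time $r=t-t_2-L$, which starts at $r_0=-\log L$. Put
\[
\phi(r)=\exp(-\beta r-e^{-r}),\qquad \Gamma=\int_{-\log L}^{\log L}S\phi\,dr .
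\]

\begin{lemma}\label{lem:Departure}
Suppose that $\Gamma\ge c$. Then $U$ first reaches $\delta^{1/5}$ at a time $r_1\in(0,\log L)$, and $V(r_1)\le U(r_1)/2$. Consider a variation with $|P|\le C\delta$ and $|Q|\le\MM e^{-r'}$ at some $r'\in[r_0,r_1]$, where $\MM=O(1)$. Then $P=o(1)$ on $[r',r_1]$, and at $r_1$
\[
\rho=O(1),\qquad \zeta=\frac{P(r')\phi(r')}{\delta\Gamma}+O(\MM)+o(1).
\]
\end{lemma}

\begin{proof}
While $U\le\delta^{1/5}$ and $r\le\log L$, we have $V=e^{-r}+O(\delta^{1/5})$. Both $A$ and $(\dot U-\delta S)/U$ then equal $\beta-e^{-r}+O(\delta^{1/5})$, and $\beta-e^{-r}=-\phi'/\phi$. The errors have integral $o(1)$, so
\begin{align}
U\phi(r)&=(1+o(1))\Big(U\phi(r_0)+\delta\int_{r_0}^rS\phi\Big),\label{DepU}\\
P\phi(r)&=(1+o(1))P\phi(r')+O\Big(\int_{r'}^rU\phi\,|Q|\Big).\label{DepP}
\end{align}
Let $\Psi(r)=\int_{-\infty}^r\phi$. It is comparable to $e^r\phi(r)$ for $r\le0$ and to $1$ for $r\ge0$. Hence $U\phi\le C\delta\Psi$, and $\delta\Psi/\phi\le C\omega$ with $\omega=\delta(1+e^{\beta r})$. For $r\ge\log\log L$, \eqref{DepU} gives $U=(1+o(1))\delta\Gamma e^{\beta r}$. Therefore $r_1=\frac{4}{5\beta}\log L+O(1)$. As $2\le\beta\le\frac72$, we have $e^{-r_1}=o(\delta^{1/5})$ and
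\[
V(r_1)=O(e^{-r_1})+\int_{r_0}^{r_1}e^{r-r_1}U\,dr=\frac{1+o(1)}{1+\beta}U(r_1)\le\frac12U(r_1).
\]

Let $Y$ be the maximum of $|P|/\omega$ on $[r',r_1]$. Then $|Q|\le\MM e^{-r}+Y\omega$. Since $\int_{-\infty}^r\Psi(s)e^{-s}ds\le C\Psi(r)$ and $\int_{r_0}^{r_1}\omega=o(1)$, the integral in \eqref{DepP} is at most $C\delta\Psi(r)(\MM+o(Y))$. We also have $\delta\phi(r')/\phi(r)\le C\omega(r)$ for $r'\le r$. Thus $Y\le C+o(Y)$, and $Y\le C$. At $r_1$ it follows that $|Q|\le CU\le CW$, and the formula for $\zeta$ is the quotient of \eqref{DepP} and \eqref{DepU}.
\end{proof}

\subsection{The Complete Cycle}

\begin{proof}[Proof of Propositions~\ref{prop:Cycle} and~\ref{prop:Linear}]
By \eqref{Pulse} and the choice of $\eta$ and $T$, in the rest chart we have
\begin{equation}\label{Inputs}
\int_{t_0}^{3\eta L}|S-k|\le d\sqrt\e,\qquad \int_{(1-\eta)L}^{2L}w_1(t-s_1)\,dt\le\sqrt\e,\qquad \int_{(2-2\eta)L}^{t_0+T}S\le d\sqrt\e .
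\end{equation}
On bounded sets \eqref{Scaled} differs from \eqref{Ideal} by $\delta(S-k)$ and by terms that are $O(\e)$ in $C^1$. The initial data differ by $O(\e^\eta)$. Variation of constants with the $O(L)$ propagator of Lemma~\ref{lem:Charge} shows that the running maximum $X$ of the difference of the solutions obeys $X\le CL\e^\eta+CL^2X^2$ on $[t_0,t_1]$. By continuity $X\le CL\e^\eta$, and the two propagators then differ by $O(L^4\e^\eta)$.

From $t_1$ we apply Lemma~\ref{lem:Jump} in the rest chart. We then apply Lemmas~\ref{lem:Refractory}, \ref{lem:Departure} and~\ref{lem:Jump} in the excited chart, where $\Gamma\ge c$ by the second bound in \eqref{Inputs}. Lastly we apply Lemma~\ref{lem:Refractory} in the rest chart, which brings us to a time $t_3'=2L+o(L)$. By \eqref{Refr} and the third bound in \eqref{Inputs}, $U\le2d\delta\sqrt\e$ on $[(2-\eta)L,t_3']$. Afterwards $\dot U\le\delta S+U^2$, so $U\le\sqrt\e$ until the time $t_0+T\ge(2+2\eta)L$. At that time $V\le\e^{2\eta-o(1)}+\sqrt\e\le\e^\eta$. The intervals $I^\up$ and $I^\dn$ have length $O(\sqrt\e L)$, because $\int u=O(\e L)$ over a jump. This proves Proposition~\ref{prop:Cycle}.

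We pass a free or impulse response through the same lemmas. A free response arrives at $t_1$ with $\zeta,\rho=O(1)$. An impulse at $s\le t_1$ arrives with $\zeta=o(1)$ and $\rho=Z^\up(s)+o(1)$. An impulse during either jump starts with $\zeta=\delta/m=o(1)$ and $\rho=0$. These facts give (a) up to $t_3'$, and the first half of (c). Define
\[
Z^\dn(s)=\frac{\phi(s-t_2-L)}{\beta\Gamma},
\]
where $t_2$ is the end of the first jump and $\beta$ belongs to the excited chart. An impulse before $t_3$ enters Lemma~\ref{lem:Departure} with $\MM\le CZ^\up(s)+o(1)$ and $\phi(r_0)=o(1)$. An impulse during the stage of that lemma has $\MM=0$, and so leads to $\rho_*=Z^\dn(s)+o(1)$. This gives the second half of (c).

At $t_3'$ every response has $|P|\le C\delta$ and $|Q|\le CL$. If it began by time $(2-\eta)L$, then \eqref{RefrLin} and $U\le\sqrt\e$ give $|P(t_3')|\le C\sqrt\e$. After $t_3'$ we have $A\le2U$, so
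\[
\tfrac{d}{dt}|P|\le2\sqrt\e\,(|P|+|Q|),\qquad \tfrac{d}{dt}|Q|\le|P|-|Q| .
\]
Thus $|P|$ increases by at most $C\sqrt\e L^2$, and $|Q(t_0+T)|\le\sup_{t\ge t_3'}|P|+\e^\eta$. The same bounds apply to impulses after $t_3'$. This completes (a) and proves (b). Part (d) is in Lemma~\ref{lem:Charge}.

The first claim of (e) is clear. For the second, let $z_j=s_j+D_j-t_2-L$. In the excited chart $S$ counts the pulses that have ended, so $\Gamma=\sum_j\int_{z_j}^\infty\phi+o(1)$. From $\phi'\ge-\beta\phi$ we get $\phi(z_j)\le\beta\int_{z_j}^\infty\phi$. Since $z_1\le-\eta L$, we also have $\phi(z_1)=o(1)$. Therefore
\[
\sum_jZ^\dn(s_j+D_j)\le1-\frac1\Gamma\int_{\R}\phi+o(1)\le1-\frac1d+o(1).\qedhere
\]
\end{proof}

\section{Periodic Waves on Finite Lattices}\label{sec:Finite}

Call a wave \emph{regular} if each cell $x$ satisfies Hypothesis~\ref{Hyp2} after a shift of time, with the pulses $w_y=u_y(t_y+\cdot)$ and the times $s_y=t^\up-T\ell_{xy}$, $y\sim x$.

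\begin{proposition}\label{prop:Finite}
Theorem~\ref{thm:General} holds for finite graphs, and the wave is regular. If a group of automorphisms preserves the class, then the lags and the profiles $(u_x,v_x)(t_x+\cdot)$ can be taken invariant under that group.
\end{proposition}

\begin{proof}
Take $\eta$ so small that also $(1-\eta)\tau/\kappa_2\ge2+\tau+3\eta$ for $\tau\in[\tau_1,\tau_2]$, and $\eta\le\kappa_1/2$. Put $\eta'=\eta/10$ and $T_\pm=(1\pm\eta')\tau L/\kappa$. Let $\mathcal X$ be the set of all $(\ell,T,(w_x),(z_x))$ such that
\begin{itemize}
\item $\ell$ lies in the given class and $\Phi_x(\ell)\le(1+3\eta')\kappa$ for all $x$;
\item $T\in[T_-,T_+]$ and $z_x\in\mathcal B$;
\item $w_x\in L^1(0,T_+)$ takes values in $[0,1]$ and satisfies \eqref{Pulse} with $T_+$ in place of $T$.
\end{itemize}
This set is nonempty, closed, bounded and convex. We regard $w_x$ as a pulse by restricting it to $[0,T)$ and extending it periodically.

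\emph{The response of the cells.} For a point of $\mathcal X$ define $\sigma_x$ by $\sum_{y\sim x}(\sigma_x+T\ell_{xy})^+=\tau L$. Where the left side is positive, its slope in $\sigma_x$ is between $1$ and $d$. Both $T\Phi_x$ and $T|\ell_{xy}|$ are at most $(1+5\eta')\tau L$, and so $\sigma_x\ge-5\eta'\tau L$. The times $s_y=-\sigma_x-T\ell_{xy}$ are then at most $(\tau+\eta)L$. Hence Hypothesis~\ref{Hyp2} holds for these times, the pulses $w_y$ and the initial state $z_x$.

Solve \eqref{Cell} with these data. Let $t_x^\up$ be the firing time and $z_x'$ the final state. Extend $u$ periodically from $[t_0,t_0+T)$, and set $w_x'=u(t_x^\up+\cdot)$ on $[0,T)$ and $w_x'=0$ on $[T,T_+]$. By Proposition~\ref{prop:Cycle}, $z_x'$ and $w_x'$ satisfy the conditions defining $\mathcal X$. Let $f_x$ be the point of $[-1,1]$ nearest to $\sigma_x+t_x^\up$. Since $t_x^\up=o(L)$,
\begin{equation}\label{Signs}
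T\Phi_x\ge(1+\tfrac12\eta')\tau L\ \Rightarrow\ f_x=-1,\qquad
T\Phi_x\le(1-\tfrac12\eta')\tau L\ \Rightarrow\ f_x=1 .
\end{equation}

\emph{The fixed point.} Fix a cell $o$. Let $T'$ be the point of $[T_-,T_+]$ nearest to $T+f_o$, and let
\[
\ell'=\ell+\frac{\eta'\kappa}{2d}\nabla f .
\]
If $\Phi_x(\ell)\ge(1+2\eta')\kappa$, then $f_x=-1$ by \eqref{Signs}, and $\Phi_x(\ell')\le\Phi_x(\ell)$ by \eqref{Compare}. At the other cells $\Phi_x$ increases by at most $\eta'\kappa$. We have thus defined a map of $\mathcal X$ into itself. It is continuous, because solutions of \eqref{Cell} depend continuously on $S\in L^1$ and $u$ crosses $1/2$ strictly monotonically. Its image is precompact, because for fixed $\e$ the $w_x'$ have uniformly bounded variation. Schauder's theorem gives a fixed point.

At the fixed point $f$ is constant. Some cell has $\Phi_x(\ell)\ge\kappa$, by \eqref{Kappa}. Some cell has $\Phi_x(\ell)\le\kappa$, by \eqref{Compare} applied to a minimizer in \eqref{Kappa}. If $f>0$, then $T=T_+$, and \eqref{Signs} gives $f=-1$ at the first of these cells. If $f<0$, then $T=T_-$, and \eqref{Signs} gives $f=1$ at the second. Hence $f=0$, that is, $\sigma_x=-t_x^\up$ for all $x$.

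The circulations are integers, so we can choose $t_x$ with $t_x-t_y\equiv T\ell_{xy}\pmod T$. Let cell $x$ follow its solution of \eqref{Cell} in the local time $t-t_x+t_x^\up$. This solution is periodic since $z_x'=z_x$, and $u_x(t)=w_x(t-t_x)$. Its input is $\sum_yw_y(t-t_y)=\sum_yu_y(t)$. We therefore have a regular wave, and its lags are $\ell$ because $|\ell_{xy}|<\frac12$. Moreover $|T\Phi_x-\tau L|\le d|\sigma_x|=O(L^{1/3})$. Together with $\min\Phi_x\le\kappa\le\max\Phi_x$, this gives \eqref{Eikonal}.

For the last assertion, restrict the map to the invariant points of $\mathcal X$. Such points exist by averaging over the group.
\end{proof}

\section{Rotating Waves on an Infinite Lattice}\label{sec:Infinite}

As in \cite{BramI}, we reach the infinite lattice through finite ones. The uniformity of our estimates takes the place of the monotonicity in $N$ used there.

\begin{proof}[Proof of Theorem~\ref{thm:General}]
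Exhaust $\Lambda$ by finite connected induced subgraphs. The values of $\kappa$ for the restricted class increase and are at most $\kappa[\ell]$. They converge to $\kappa[\ell]$, because a subsequence of the minimizers converges on every edge. Apply Proposition~\ref{prop:Finite} with $\kappa_1/2$ in place of $\kappa_1$, and let a fixed cell fire at time $0$. For fixed $\e$ the periods, lags, solutions and their time derivatives are bounded independently of the subgraph. A diagonal subsequence converges to a periodic solution on $\Lambda$. Hypothesis~\ref{Hyp2} and \eqref{Eikonal} pass to the limit, so by Proposition~\ref{prop:Cycle} the limit is a regular wave.
\end{proof}

For stability we need to know that the rhythm is set in a single place. That short loops act as pacemakers in excitable networks is a familiar observation (see \cite{VTT}). The following is the form of it that we can use.

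\begin{defn}\label{def:Pace}
A lag function $\ell^0$ has a {\bf pacemaker} with constants $\kappa,c_0>0$ if there are a finite set $\CC$, a cell $o\in\CC$ and numbers $\theta_x$, $x\in\CC$, with $\theta_o=0$, such that:
\begin{itemize}
\item[(P1)] $\Phi_x(\ell^0)=\kappa$ on $\CC$, and $\Phi_x(\ell^0)\le\kappa-c_0$ off $\CC$;
\item[(P2)] if $x\in\CC$ and $\ell^0_{xy}\ge0$, then $y\in\CC$ and $\ell^0_{xy}=\theta_x-\theta_y+\mathbf 1_{x=o}$;
\item[(P3)] $|\CC|\le1/c_0$, and every nonzero $\ell^0_{xy}$ with $x\in\CC$ has modulus at least $c_0$.
\end{itemize}
\end{defn}

Call $y$ a \emph{parent} of $x$ if $\ell^0_{xy}>0$. Each cell of $\CC$ has a parent in $\CC$, and $\theta$ decreases on passing to a parent, except from $o$. So every chain of parents starting in $\CC$ reaches $o$ within $|\CC|$ steps. From now on constants may depend on $\kappa$ and $c_0$.

\begin{lemma}\label{lem:Pace}
Let $\ell^0$ have a pacemaker with $\kappa<\tau_1/(2+\tau_1)$. Then $\kappa[\ell^0]=\kappa$. Write the lags of the wave constructed above as $\ell=\ell^0+\nabla g$ with $g_o=0$. Then $g=o(1)$ on $\CC$, and $g\ge-o(1)$ everywhere.
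\end{lemma}

\begin{proof}
For $x\in\CC$ and any function $g$,
\begin{equation}\label{Sub}
\Phi_x(\ell^0+\nabla g)\ge\kappa+\sum_{\text{parents }y}(g_x-g_y).
\end{equation}
Taking $x$ to maximize $g$ on $\CC$ shows that $\kappa[\ell^0]=\kappa$. Restriction to an induced subgraph containing $\CC$ preserves (P1)--(P3), so we may assume that $\Lambda$ is finite.

For the wave, the left side of \eqref{Sub} is $\kappa+o(1)$. Hence, if $g_x\ge\max_\CC g-o(1)$, the same holds at the parents of $x$, and so $g_o\ge\max_\CC g-o(1)$. By \eqref{Compare} and (P1), the minimum of $g$ over $\Lambda$ is attained in $\CC$. If $x\in\CC$ has $g_x\le\min g+o(1)$ and $y$ is a parent of $x$, then
\[
\Phi_x(\ell)\le\kappa+o(1)-\min\{c_0,\,g_y-\min g\}.
\]
Thus $g_y\le\min g+o(1)$, and on following parents we find $g_o\le\min g+o(1)$.
\end{proof}

\begin{lemma}\label{lem:Spiral}
The class described in Theorem~\ref{thm:Spiral}(ii) has a representative with a pacemaker, with $\kappa=1/4$ and $c_0=1/20$. The resulting wave can be chosen to satisfy (i) and (iii).
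\end{lemma}

\begin{proof}
Let $R(i,j)=(j,1-i)$. On the quadrant $i,j\ge1$ define
\[
\theta_{1,1}=0,\qquad \theta_{i,1}=\tfrac1{20}\ \ (i\ge2),\qquad \theta_{i,j}=\tfrac3{20}\ \ (j\ge2).
\]
Extend $\theta$, with values in $[0,1)$, by $\theta_{Rx}\equiv\theta_x-\frac14\pmod1$, and let $\ell^0_{xy}$ be the representative of $\theta_x-\theta_y$ in $(-\frac12,\frac12)$. Its only nonzero circulation around a unit square is the central one. In the quadrant, $20\Phi_x$ equals $5$ at $(1,1)$, equals $4$ at $(2,1)$, and is at most $3$ elsewhere. So Definition~\ref{def:Pace} holds with $\CC=\Lambda_1$ and $o=(1,1)$.

Take the $R$-invariant waves on $\Lambda_N$ with $t_o=0$, and their limit on $\Z^2$. By invariance, $t_{Rx}-t_x$ is constant modulo $T$. It equals $-T/4$, since the four central lags are equal and sum to $1$. This proves (i).

It suffices to prove (iii) on $\Lambda_N$. Let $\ell^{\rm a}$ consist of the increments of $\arg(x-x_c)/2\pi$ along edges, so that $\ell^{\rm a}_{xy}=O(1/|x|)$ for large $|x|$. Write $\ell=\ell^{\rm a}+\nabla\psi$ with $\psi_o=-\frac18$. Then $|\nabla\psi|\le1$. Choose $r\ge2$ with $2^{1/r}(\frac14+\frac\nu2)\le\frac14+\nu$, and put
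\[
\psi^-_x=(\tfrac14-\nu)|x-x_c|_\infty,\qquad \psi^+_x=(\tfrac14+\tfrac\nu2)|x-x_c|_r .
\]
At most one neighbour of $x$ is closer to $x_c$ in the maximum norm, so $\Phi_x(\ell^{\rm a}+\nabla\psi^-)\le\frac14-\nu+O(1/|x|)$. The steps from $x$ towards $x_c$ in the two coordinate directions stay in $\Lambda_N$, and the gradient of $|\cdot|_r$ has $1$-norm at least $1$. Hence $\Phi_x(\ell^{\rm a}+\nabla\psi^+)\ge\frac14+\frac\nu2-O(1/|x|)$. By \eqref{Eikonal} and \eqref{Compare}, the minimum of $\psi-\psi^-$ and the maximum of $\psi-\psi^+$ are attained within a distance of $o$ that depends only on $\nu$. Therefore $\psi^--C_\nu\le\psi\le\psi^++C_\nu$.
\end{proof}

\section{Stability}\label{sec:Stability}

\begin{thm}\label{thm:Stability}
In the setting of Lemma~\ref{lem:Pace}, let $c_1=c_0/(2d)$, $0<\nu\le c_1/2$ and $\lambda=c_1\nu/4$. The wave is $(\nu,\lambda)$-stable for all $\e$ below a threshold that depends only on $d,\tau_1,\tau_2,\kappa,c_0$ and $\nu$.
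\end{thm}

The idea is that shifts of the firing times are averaged by a Markov chain which runs backwards along the wave. The function $g$ of Lemma~\ref{lem:Pace} satisfies a Foster--Lyapunov drift condition \cite{MT} for this chain. The chain therefore returns to the pacemaker, and every cell inherits the shift of the cell $o$.

We take $t_o=0$ and measure $|x|$ from $o$. An \emph{event} is a pair $e=(x,t_e)$, where $t_e$ is a firing time of $x$. It comes with intervals $J_e\supset I_e^\up\cup I_e^\dn$ from Section~\ref{sec:Cell}, and for each $y\sim x$ with a neighbouring event $e_y=(y,t_e-T\ell_{xy})$. Let $\pi_{xy}=Z^\up(s_y)$ be the weights of cell $x$, so that $\sum_y\pi_{xy}=1$.

\begin{lemma}\label{lem:Drift}
For $x\notin\CC$ we have $\sum_y\pi_{xy}e^{\nu(g_y-g_x)}\le e^{-2\lambda}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Linear}(d), we have $1/d-o(1)\le Z_*\le1$ and
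\[
\sum_y\pi_{xy}\ell_{xy}=Z_*\Phi_x(\ell)+o(1),\qquad \sum_y\pi_{xy}\ell^0_{xy}\le Z_*\Phi_x(\ell^0)+o(1).
\]
Subtracting, and using \eqref{Eikonal} and (P1), we get $\sum_y\pi_{xy}(g_x-g_y)\ge c_1$. Since $|\nabla g|\le1$, the sum in the statement is at most $1-c_1\nu+\nu^2\le1-2\lambda$.
\end{proof}

Consider a solution of the linearized lattice system for $t\ge0$. For each event with $t_e\ge T$, let $\mu_e$ be the value of $(|p_x|+|q_x|)/\alpha$ at the left end of $J_e$, and put
\[
\rho_e=\int_{I_e^\up}p_x,\qquad \rho_e'=\int_{I_e^\dn}|p_x|,\qquad M_e=\mu_e+\int_{J_e}|p_x| .
\]
Write $\rho_n$ for $\rho_{(o,nT)}$. Let $\bar M_e$ be the largest $M_{e'}$ among events within graph distance $K$ and time $KT$ of $e$, where $K$ is a large integer that depends only on $c_0$.

\begin{lemma}\label{lem:Events}
For $t_e\ge(K+1)T$ and $n\ge K+1$,
\begin{align}
M_e&\le|\rho_e|+\rho_e'+o(\bar M_e),\label{E1}\\
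\rho_e&=\sum_y\pi_{xy}\rho_{e_y}+o(\bar M_e),\label{E2}\\
\rho_e'&\le(1-1/d)\max_y\rho'_{e_y}+C\max_y|\rho_{e_y}|+o(\bar M_e),\label{E3}\\
\rho_n&=\rho_{n-1}+o(\bar M_{(o,nT)}).\label{E4}
\end{align}
If such an event $e$ belongs to a cell $x\in\CC$, then $t_e/T=j+\theta_x+o(1)$ for an integer $j$, and $\rho_e=\rho_j+o(\bar M_e)$.
\end{lemma}

\begin{proof}
By variation of constants, $p_x$ on $J_e$ is $\mu_e$ times a free response, plus the integral of the impulse responses against $\sum_{y\sim x}p_y(s)\,ds$. Proposition~\ref{prop:Linear}(a) shows that the integral of $|p_x|$ over $J_e\setminus(I_e^\up\cup I_e^\dn)$ is $o(\bar M_e)$.

The only jump intervals of a neighbour $y$ that meet $J_e$ are $I^\up_{e_y}$ and $I^\dn_{e_y}$. In the local time of $e$, the first lies before $(1-2\eta)L$, and the second lies between $3\eta L$ and $(2-2\eta)L$. The input after time $(2-\eta)L$ thus has mass $o(\bar M_e)$. Part (b), applied to the preceding period of $x$, gives $\mu_e=o(\bar M_e)$.

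The jump intervals have length $o(1)$ and $Z^\up$ is Lipschitz. Hence (c) and (d) give
\[
\Big\|p_x-\dot u_x\sum_y\pi_{xy}\rho_{e_y}\Big\|_{L^1(I_e^\up)}=o(\bar M_e).
\]
On $I_e^\up$ the function $\dot u_x$ is positive with integral $1-2\sqrt\e$. This proves \eqref{E2}, and also $\int_{I_e^\up}|p_x|=|\rho_e|+o(\bar M_e)$, from which \eqref{E1} follows. In the same way (c) and (e) give \eqref{E3}. The assumption in (e) holds by Proposition~\ref{prop:Cycle} for the neighbours.

Now let $x\in\CC$. Lemma~\ref{lem:Pace} gives $t_x/T\equiv\theta_x+o(1)$. With (P3) and (d), it also shows that $\pi_{xy}=0$ if $\ell^0_{xy}<0$, and that $\pi_{xy}\ge1/(2d)$ if $y$ is a parent. By (P2), for each fixed $j$ the equations \eqref{E2} for the events in $\CC\setminus\{o\}$ at times $(j+\theta_x+o(1))T$ involve only each other and $\rho_j$. The chain $\pi$ reaches $o$ within $|\CC|$ steps with probability at least $(2d)^{-|\CC|}$. Solving these equations therefore gives $\rho_e=\rho_j+o(\bar M_e)$. Inserting this into \eqref{E2} at $o$ gives \eqref{E4}.
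\end{proof}

Let $\chi>0$ be a function for which $\log\chi$ is $\lambda$-Lipschitz and $\chi(0)=1$. For quantities indexed by events define
\[
\|M\|=\sup_{t_e\ge T}\frac{|M_e|}{e^{\nu g_x}\chi(t_e/T)},
\]
and let $M_0$ be the same supremum of $M_e$ restricted to $t_e<(K+1)T$. Constants may now depend on $\nu$.

\begin{lemma}\label{lem:Weighted}
If $\|M\|<\infty$, then $\|M\|\le CM_0+C\sup_{n\ge K}|\rho_n|/\chi(n)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ denote the last supremum. Use \eqref{E2} and Lemma~\ref{lem:Drift} off $\CC$, and the final assertion of Lemma~\ref{lem:Events} on $\CC$. This gives
\[
\|\rho\|\le\max\{C(M_0+\Sigma),\,e^{-\lambda}\|\rho\|\}+o(\|M\|).
\]
From \eqref{E3} and \eqref{E1},
\begin{align*}
\|\rho'\|&\le M_0+(1-1/d)e^{\nu+\lambda}\|\rho'\|+C\|\rho\|+o(\|M\|),\\
\|M\|&\le M_0+\|\rho\|+\|\rho'\|+o(\|M\|).
\end{align*}
Since $\nu+\lambda<1/d$, we have $(1-1/d)e^{\nu+\lambda}<1$, and the three inequalities combine to give the claim.
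\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stability}]
Normalize the initial data to have supremum $1$. By Gronwall's inequality $M_0\le K_\e$, where $K_\e$ denotes constants that may depend on $\e$.

\emph{Step 1: a bound on growth.} Take $\chi(s)=e^{\lambda s}$. Fix $t^*>0$, and switch off the inputs $\sum_yp_y$ in the linearized system after time $t^*$. The modified solution is bounded, by Proposition~\ref{prop:Linear}(a) and (b), so it has $\|M\|<\infty$. Its inputs are bounded in modulus by $\sum_y|p_y|$. If we redefine $\rho_e=\int_{I^\up_e}|p_x|$, the proof of Lemma~\ref{lem:Events} therefore gives the same relations with $\le$ in place of $=$, and Lemma~\ref{lem:Weighted} still applies. Summing \eqref{E4} gives $\rho_n\le CM_0+o(\|M\|)\chi(n)$. Hence $\|M\|\le CM_0\le K_\e$, uniformly in $t^*$. Letting $t^*\to\infty$, we find that the true solution has $M_e\le K_\e e^{\nu g_x+\lambda t_e/T}$.

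\emph{Step 2: decay.} The solution $(\dot u,\dot v)$ of the linearization is bounded and periodic, and it has $\rho_e=\rho_e'=1-2\sqrt\e$. By \eqref{E1} it has $M_e\le3$. Fix an integer $n_*>K$ and take
\[
\chi(s)=\exp(\lambda|s-n_*|-\lambda n_*).
\]
Choose $c_*$ so that $(\tilde p,\tilde q)=(p,q)-c_*(\dot u,\dot v)$ has $\tilde\rho_{n_*}=0$. By Step 1, $\|\tilde M\|<\infty$. The weight $\chi$ grows geometrically on both sides of $n_*$, so summing \eqref{E4} outwards from $n_*$ gives
\[
|\tilde\rho_n|\le o(\|\tilde M\|)\chi(n),\qquad n\ge K .
\]
Lemma~\ref{lem:Weighted} now yields $\|\tilde M\|\le C\tilde M_0\le C(M_0+|c_*|)$. Also $(1-2\sqrt\e)c_*=\rho_K-\tilde\rho_K$, so $|c_*|\le CM_0+o(\|\tilde M\|)$. It follows that $\|\tilde M\|+|c_*|\le K_\e$, uniformly in $n_*$.

Let $n_*\to\infty$ along a sequence for which $c_*$ converges. We obtain $\tilde M_e\le K_\e e^{\nu g_x-\lambda t_e/T}$ for all events. These quantities control the state of each cell at the start of $J_e$, and its input during $J_e$. Gronwall's inequality and $g_x\le|x|$ then give \eqref{Stable}.
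\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Spiral}]
Combine Lemma~\ref{lem:Spiral}, \eqref{Eikonal} and Theorem~\ref{thm:Stability}. The condition $\frac14<\tau_1/(2+\tau_1)$ is $\tau_1>\frac23$.
\end{proof}

\section{Knotted Scroll Waves}\label{sec:Knots}

It remains to find, for each link, a lag function on $\Z^3$ with that filament and with a pacemaker. We make the filament turn through two right angles in quick succession at one place, and show that this place is faster than any isolated bend. In this section the lags of a phase function $\theta:\Z^3\to\R/\Z$ are the representatives of $\theta_x-\theta_y$ in $(-\frac12,\frac12)$.

\begin{lemma}\label{lem:Bend}
A straight line, or a line with one right-angled bend, in the dual lattice is the filament of a lag function with $\Phi_x\le2/7$ for all $x$. Either orientation can be prescribed.
\end{lemma}

\begin{proof}
Divide $\Z^2$ into four quadrants about $(\frac12,\frac12)$. Let $\vartheta$ take the values $0,\frac27,\frac37,\frac57$ on the quadrants containing $(1,0),(1,1),(0,1),(0,0)$, respectively. Use the phases $\vartheta(x_1,x_3)$ for the line and $\vartheta(\max\{x_1,x_2\},x_3)$ for the bend. Each cell has at most one positive lag, of size at most $\frac27$, with one exception: in the bend, the cells $(0,0,x_3)$ with $x_3\ge1$ have two lags equal to $\frac17$. The reflection $x_3\mapsto1-x_3$ reverses the orientation, and lattice symmetries give all positions.
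\end{proof}

Let $\mathcal H$ be the curve which comes from $x_2=-\infty$ parallel to the $x_2$-axis to $(\frac12,\frac12,\frac12)$, descends to $(\frac12,\frac12,-\frac12)$, and leaves for $x_1=-\infty$ parallel to the $x_1$-axis.

\begin{lemma}\label{lem:Helix}
The curve $\mathcal H$ is the filament of a lag function that has a pacemaker with $\kappa=4/13$.
\end{lemma}

\begin{proof}
On the box $\Omega=\{0,1\}^2\times\{-1,0,1\}$ define $13\theta$ by
\[
\begin{array}{c|cccc}
(x_1,x_2)&(0,0)&(0,1)&(1,1)&(1,0)\\ \hline
x_3=1&4&5&8&8\\
x_3=0&0&4&8&10\\
x_3=-1&12&8&10&12
\end{array}
\]
Let $o=(0,0,0)$. Reduction modulo $1$ is needed only on the edges from $o$ to $(1,0,0)$ and to $(0,0,-1)$, where the lags are $\frac3{13}$ and $\frac1{13}$. So the squares of $\Omega$ with nonzero circulation are the upper one in the plane $x_2=0$, the one in $x_3=0$, and the lower one in $x_1=0$. From the table, $13\Phi_x$ equals $2$ at $(0,1,1)$, equals $3$ at $(1,1,1)$, and equals $4$ at the other ten cells. Let $\CC$ consist of these ten. All their parents lie in $\CC$.

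Extend $\theta$ to $\Z^3$ by composing with the nearest-point projection onto $\Omega$. The filament is then $\mathcal H$, and $\Phi_x$ is at most its value at the projection of $x$. Call $x$ \emph{slack} if $\Phi_x\le\frac3{13}$. We claim that from each $x\notin\CC$ some chain of at most $13$ parents, all outside $\CC$, leads to a slack cell. The two cells of $\Omega\setminus\CC$ are slack themselves. Outside $\Omega$, passing to a parent leaves unchanged each coordinate that is out of range, and it lowers the entry in the table unless the cell projects to $o$. Within $12$ steps we therefore reach a slack cell or a cell outside $\Omega$ that projects to $o$. If such a cell has $x_1<0$, it lacks the lag $\frac3{13}$ and is slack. Otherwise it has $x_2<0$, and its parent over $(0,0,-1)$ has no positive lag and is slack. This proves the claim.

Let $j(x)$ be the length of the shortest such chain, let $\varsigma=1/100$, and add $\varsigma^{j(x)+1}$ to $\theta_x$ for every $x\notin\CC$. This does not change the class. At a slack cell we now have $\Phi_x\le\frac3{13}+6\varsigma<\frac4{13}$. At a cell with $j(x)=j\ge1$, one parent has been delayed by $\varsigma^j$, so $\Phi_x\le\frac4{13}-\varsigma^j+6\varsigma^{j+1}$. On $\CC$ the values of $\Phi_x$ are unchanged, and all lags from $\CC$ to its complement are now negative. Thus (P1)--(P3) hold with an absolute constant $c_0$.
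\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Knot}]
Represent the link by a union $\mathcal K$ of disjoint polygons made of edges of $\Z^3$, at least one of which is not planar. That polygon has three consecutive sides parallel to three different axes. Since \eqref{Barkley} is invariant under lattice symmetries, we may choose coordinates so that two of these sides leave the origin in the directions $-e_2$ and $-e_1$, and the latter is followed by a side in the direction $-e_3$.

For a large integer $n$, take $n\mathcal K+(\frac12,\frac12,\frac12)$ and lower the side in the direction $-e_1$ by one unit. This adds one vertical edge at its first end and shortens the following side. The resulting curve $\mathcal K_n$ has the same link type. In each cube
\[
B_k=\{x\in\Z^3:|x-nk|_\infty\le3n/4\},\qquad k\in\Z^3,
\]
it is empty, straight, or has one bend, except in $B_0$, where it agrees with $\mathcal H$. Orient $\mathcal K_n$ to match Lemma~\ref{lem:Helix}. Let $\ell^{(k)}$ be the lag function of Lemma~\ref{lem:Bend} or~\ref{lem:Helix} that fits $B_k$, or $0$ if the curve misses $B_k$.

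Take an integer chain of unit squares with boundary $\mathcal K$, dilate and translate it in the same way, and add the strip swept out by the lowered side. The signed crossings of this chain by edges define a lag function $\ell^*$ with filament $\mathcal K_n$. On $B_k$ the functions $\ell^{(k)}$ and $\ell^*$ have the same circulation around every unit square, so $\ell^{(k)}=\ell^*+\nabla g^k$ there.

We may take the $g^k$ bounded independently of $n$ and $k$. Indeed, two cells of $B_k$ are joined by three straight segments. Along a straight segment the sum of $|\ell^*|$ is bounded independently of $n$. The same is true of $|\ell^{(k)}|$, once the gradient of the bounded correction in Lemma~\ref{lem:Helix} is removed.

Let $\{\chi_k\}$ be a partition of unity with $\chi_k$ supported in $|x-nk|_\infty\le2n/3$ and $|\nabla\chi_k|\le C/n$. Define
\[
\ell^0=\ell^*+\nabla\Big(\sum_k\chi_kg^k\Big),\qquad\text{so that}\qquad \ell^0_{xy}=\sum_k\chi_k(x)\ell^{(k)}_{xy}+O(1/n),
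\]
where the last constant depends on $\mathcal K$. Near $\CC$ this is exactly the lag function of Lemma~\ref{lem:Helix}. Off $\CC$, convexity gives
\[
\Phi_x(\ell^0)\le\max\{\tfrac27,\tfrac4{13}-c_0\}+O(1/n).
\]
As $\frac27<\frac4{13}$, for large $n$ the function $\ell^0$ has a pacemaker with $\kappa=\frac4{13}$, and its constant does not depend on the link. The same holds for its restriction to any cube containing $\mathcal K_n$ and $\CC$. The condition $\frac4{13}<\tau_1/(2+\tau_1)$ is $\tau_1>\frac89$. Theorems~\ref{thm:General} and~\ref{thm:Stability} now give a stable wave in the class of $\ell^0$, and its filament is $\mathcal K_n$.
\end{proof}

\section{Remaining Hurdles}\label{sec:Discussion}

Theorem~\ref{thm:Knot} gives one answer to the question, raised in \cite{BramI}, of what happens when Euclidean symmetry is lost. In continuous media curved filaments are expected to move, and they may shrink or reconnect. The lattice can hold a filament of any knot type exactly in place.

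The results have three limitations. First, Hypothesis~\ref{Hyp1} describes a thin region of parameter space near the anti-continuum limit. We have not estimated $\e_0$, and nothing here applies to the Barkley partial differential equation. Second, nonlinear stability is proved only on finite lattices, with a basin of attraction that may depend on the size of the lattice. On an infinite lattice \eqref{Stable} allows a perturbation to grow slowly as it travels outwards, and a nonlinear theorem would have to exclude this. Third, when several cores have the same period to leading order, Theorem~\ref{thm:General} still gives a wave, but our argument does not decide whether it is stable.

\end{document}
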